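\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[Higher rank lattice actions on dendrites]{A short proof of rigidity for higher rank lattice actions on dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Xu proved that an action of a higher rank lattice on a nondegenerate dendrite without points of infinite order (1) is never almost free, and (2) is a contractible extension of an almost finite action on a nondegenerate subdendrite. We give one short proof of both theorems. The subdendrite is defined directly, as the closure of the set of points with finite orbit.
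\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\it higher rank lattice} is a lattice in a connected simple real Lie group whose center is finite and whose real rank is at least two, and groups act by homeomorphisms. Deroin and Hurtado showed that such a lattice has no nontrivial orientation-preserving action on the line (\cite{DH}). For finite index subgroups of $SL_n(\mathbb Z)$, $n\geq 3$, this goes back to Witte Morris (\cite{Wi}).

\medskip

A {\it dendrite} is a locally connected continuum in which there is no simple closed curve. Duchesne and Monod showed that a higher rank lattice acting on a dendrite has a finite orbit (\cite{DM}). Starting from these results, Shi and Xu obtained the two theorems below, which we state in a slightly more precise form. An action is {\it almost free} if the fixed point set of each nontrivial element is totally disconnected.

\begin{thm}\label{main1}
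Suppose that a higher rank lattice $\Gamma$ acts on a nondegenerate dendrite $X$ in which every point has finite order. Then some finite index subgroup of $\Gamma$ fixes a nondegenerate arc pointwise. In particular, the action is not almost free.
\end{thm}

The second theorem describes the whole action. Its terms are recalled in Section 2.

\begin{thm}\label{main2}
Let $\Gamma$ and $X$ be as in Theorem \ref{main1}, and let $Y$ be the closure of the set of points with finite orbit. Then $Y$ is a nondegenerate $\Gamma$-invariant subdendrite, and:
\begin{itemize}
\item[(1)] The action on $Y$ is almost finite. In fact, it is conjugate to an inverse limit of finite actions on finite trees with monotone bonding maps.
\item[(2)] The first point map $r:X\to Y$ is a contractible extension. It sends each point of $X\setminus Y$ to an end point of $Y$ whose orbit is infinite.
\end{itemize}
\end{thm}

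These statements contain Theorems 1.1 and 1.2 of \cite{SX1}, where the second is proved for finite index subgroups of $SL_n(\mathbb Z)$, $n\geq3$. They also contain its extension to all higher rank lattices, \cite[Theorem 1.1]{SX2}. See also the journal article \cite{SX3}. Only its abstract was available to us, so the following comparison is with \cite{SX1,SX2}.

\medskip

The proof uses the same two theorems, of Deroin--Hurtado and of Duchesne--Monod, as the earlier proofs do. The passage from these to dendrites has a local step and a global step, and we simplify both.

The local step is to show that a fixed end point forces another fixed point. In \cite{SX1} this is done for subgroups of $SL_n(\mathbb Z)$ by means of Heisenberg subgroups and generation by elementary matrices; almost freeness is excluded by a separate argument in the space of orderings. In \cite{SX2} it is done by developing semilinear preorders, constructing a left-orderable quotient, and applying Margulis' normal subgroup theorem. We need not order the group or any quotient group. It suffices to order the translates of a single sequence converging to the fixed point, and an ultrafilter does this at once. Testing homeomorphisms along a sequence is the idea of Navas' proof that the group of germs of homeomorphisms of the line is left-orderable (see \cite[Proposition 2.2]{Ma}), and ultrafilters are a standard tool in the theory of ordered groups.

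For the global step, \cite{SX1,SX2} construct $Y$ by induction along a chain of normal subgroups, controlling their indices, and then follow the branching through the stages of the construction to produce infinite orbits. With our definition of $Y$ there is no induction, and the infinite orbits are immediate. What remains is an equivariant form of the classical approximation of a dendrite by trees (\cite[Chapter X]{Nad}). For related results on minimal sets of actions with a finite orbit, see \cite{AN,SY}.

\section{Preliminaries}

This section fixes the terminology and states the results that we quote.

\subsection{Group actions}
We write $\Gamma_x$ for the stabilizer of a point $x$. An action of $\Gamma$ on a compact metric space is {\it finite} if a finite index subgroup acts trivially. A {\it factor map} is a continuous equivariant surjection; it is {\it monotone} if its fibers are connected. An action is {\it almost finite} if it is topologically conjugate to the coordinatewise action on
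\[
\varprojlim T_n=\Big\{(y_n)\in\prod_{n\geq0}T_n:\ \phi_n(y_{n+1})=y_n\text{ for all }n\Big\},
\]
where the action on each $T_n$ is finite and the {\it bonding maps} $\phi_n:T_{n+1}\to T_n$ are factor maps. A factor map $r:X\to Y$ is a {\it contractible extension} if for every $y\in Y$ there are $g_i\in\Gamma$ with ${\rm diam}(g_ir^{-1}(y))\to0$.

Higher rank lattices are infinite and finitely generated (see \cite{Mar}), and their finite index subgroups are again higher rank lattices.

\subsection{Dendrites}
Let $X$ be a dendrite. The {\it order} of $x\in X$ is the number of components of $X\setminus\{x\}$, and an {\it end point} is a point of order one. We use the following classical facts; see \cite[Chapter X]{Nad} for the first two and \cite[V.2.6]{Why} for the third.

\begin{itemize}
\item[(D1)] Any $a,b\in X$ are joined by a unique, possibly degenerate, arc $[a,b]$, which lies in every connected set containing $a$ and $b$. Subcontinua of $X$ are dendrites.
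\item[(D2)] For a subdendrite $T$ and $x\in X$, there is a unique point $r_T(x)\in T$ that lies on $[x,t]$ for all $t\in T$. The {\it first point map} $r_T:X\to T$ is a continuous retraction.
\item[(D3)] In a sequence of pairwise disjoint subcontinua of $X$, the diameters tend to zero.
\end{itemize}

By its definition, $r_T$ commutes with every homeomorphism of $X$ preserving $T$, and $r_S\circ r_T=r_S$ for $S\subset T$. Its fibers are connected, because it is constant on each arc $[x,r_T(x)]$.

\begin{thm}[Duchesne--Monod {\cite[Theorem 1.1]{DM}}]\label{DM}
Every action of a higher rank lattice on a dendrite has a finite orbit.\footnote{In \cite{DM} the ambient group is algebraic, so the statement there applies to $\Gamma/K$, where $K$ is the finite intersection of $\Gamma$ with the center of the Lie group. This is enough. The set ${\rm Fix}(K)$ is nonempty, since torsion groups fix a point (\cite[Section 5]{DM}). It is connected, since a finite group fixing both ends of an arc fixes the arc pointwise. So it is a dendrite on which $\Gamma/K$ acts.}
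\end{thm}

\subsection{Ordered sets}
The other rigidity theorem we quote concerns the line.

\begin{thm}[Deroin--Hurtado {\cite[Theorem 1.3]{DH}}]\label{DH}
Every homomorphism from a higher rank lattice to ${\rm Homeo}_+(\mathbb R)$ is trivial.
\end{thm}

We use it in the following standard form.

\begin{lem}\label{order}
Every order-preserving action of a higher rank lattice on a totally ordered set $L$ is trivial.
\end{lem}

\begin{proof}
We may assume that $L$ is a single orbit, hence countable. Order $L\times\mathbb Q$ lexicographically and let the group act on the first coordinate. This order is countable, dense, and without extreme elements, so it is isomorphic to $\mathbb Q$ by Cantor's theorem. Order automorphisms of $\mathbb Q$ extend uniquely to increasing homeomorphisms of $\mathbb R$, and Theorem \ref{DH} applies.
\end{proof}

\section{Fixed points and finite orbits on dendrites}

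In this section we carry out the local step and deduce the first theorem. The next proposition is a variant of \cite[Proposition 5.3]{SX1} and \cite[Theorem 4.3]{SX2}.

\begin{prop}\label{key}
Suppose that a higher rank lattice $\Gamma$ acts on a dendrite $X$, fixes a point $z$, and preserves a component $C$ of $X\setminus\{z\}$. Then $\Gamma$ fixes a point of $C$.
\end{prop}

\begin{proof}
Choose $t\in C$ and points $x_n\in[z,t]\setminus\{z\}\subset C$ with $x_n\to z$. For $a,b\in X$, write $a\leq b$ if $[z,a]\subset[z,b]$. This partial order is $\Gamma$-invariant, and it is total on $[z,t]$.

Let $g\in\Gamma$. By (D1), the arc $[t,g^{-1}t]$ lies in $C$, so it misses $z$. Hence $[z,t]$ and $[z,g^{-1}t]$ share a nondegenerate initial arc, which contains $x_n$ for large $n$. Applying $g$, we get
\begin{equation}\label{eventually}
gx_n\in[z,t]\quad\text{for all sufficiently large }n.
\end{equation}

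Fix a nonprincipal ultrafilter on $\mathbb N$, and let ``almost all $n$'' refer to it. Let $L$ be the set of sequences $(gx_n)_n$, $g\in\Gamma$, where two sequences are identified if they agree for almost all $n$. Put
\[
(gx_n)_n\leq(hx_n)_n\quad\text{if}\quad gx_n\leq hx_n\text{ for almost all }n.
\]
This is a partial order on $L$, preserved by the termwise action of $\Gamma$. It is total: by \eqref{eventually}, $gx_n$ and $hx_n$ are comparable for all large $n$, so one of the two inequalities holds for almost all $n$.

By Lemma \ref{order}, $\Gamma$ acts trivially on $L$. Thus each $g\in\Gamma$ fixes $x_n$ for almost all $n$. Hence some $x_n$ is fixed by every member of a finite generating set, and so by $\Gamma$.
\end{proof}

\begin{lem}\label{periodic}
Let $\Gamma$ and $X$ be as in Theorem \ref{main1}, and let $P$ be the set of points with finite orbit.
\begin{itemize}
\item[(1)] If $a,b\in P$, then the finite index subgroup $\Gamma_a\cap\Gamma_b$ fixes $[a,b]$ pointwise.
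\item[(2)] If $z\in P$, then every component of $X\setminus\{z\}$ meets $P$.
\item[(3)] $P$ is connected and has more than one point.
\end{itemize}
\end{lem}

\begin{proof}
(1) This subgroup preserves $[a,b]$ and its natural order, so Lemma \ref{order} applies.

(2) The group $\Gamma_z$ permutes the finitely many components of $X\setminus\{z\}$. The stabilizer in $\Gamma_z$ of any one of them therefore has finite index in $\Gamma$, and Proposition \ref{key} applies to it.

(3) By Theorem \ref{DM}, $P$ contains a point. As $X$ is nondegenerate, (2) gives a second one. By (1), $P$ contains the arc between any two of its points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{periodic}, there are distinct $a,b\in P$, and $\Gamma_a\cap\Gamma_b$ fixes $[a,b]$ pointwise. This subgroup has finite index in the infinite group $\Gamma$, so it is nontrivial.
\end{proof}

\section{Almost finiteness for higher rank lattice actions}

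The second theorem now follows from Lemma \ref{periodic} and the facts (D1)--(D3).

\begin{proof}[Proof of Theorem \ref{main2}]
The set $P$ is invariant, so $Y=\overline P$ is a nondegenerate invariant subdendrite by Lemma \ref{periodic}(3).

\medskip

(1) Take a dense sequence $p_0,p_1,\dots$ in $P$, and set
\[
F_n=\Gamma p_0\cup\dots\cup\Gamma p_n,\qquad T_n=\bigcup_{a,b\in F_n}[a,b].
\]
The $T_n$ form an increasing sequence of invariant finite trees whose union is dense in $Y$. The pointwise stabilizer of $F_n$ has finite index and, by Lemma \ref{periodic}(1), fixes $T_n$ pointwise. So the action on $T_n$ is finite.

Let $r_n:Y\to T_n$ and $\phi_n:T_{n+1}\to T_n$ be the first point maps. They are monotone factor maps with $\phi_n\circ r_{n+1}=r_n$. Hence
\[
\Phi:Y\to\varprojlim T_n,\qquad \Phi(y)=(r_n(y))_n,
\]
is well defined, continuous and equivariant. It is onto: for $(y_n)\in\varprojlim T_n$, the nonempty compact sets $r_n^{-1}(y_n)$ decrease, so they have a common point. It is one-to-one because $r_n(y)\to y$ for each $y\in Y$. Indeed, $y$ has arbitrarily small connected neighborhoods $U$; each such $U$ meets $T_n$ for all large $n$, and then contains $r_n(y)$ by (D1) and (D2). Since $Y$ is compact, $\Phi$ is a topological conjugacy.

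\medskip

(2) As $Y$ is invariant, $r$ is a factor map. Let $x\in X\setminus Y$ and $z=r(x)$. By (D2), every arc from $x$ to $Y$ passes through $z$. So by (D1), the component of $X\setminus\{z\}$ containing $x$ misses $P$. Lemma \ref{periodic}(2) gives $z\notin P$; that is, $z$ has an infinite orbit. Moreover $P\subset Y\setminus\{z\}\subset\overline P$, so $Y\setminus\{z\}$ is connected and $z$ is an end point of $Y$.

Finally, let $y\in Y$. If $y\in P$, we have just shown that $r^{-1}(y)=\{y\}$. Otherwise, choose $g_1,g_2,\ldots\in\Gamma$ such that the points $g_iy$ are distinct. The sets $g_ir^{-1}(y)=r^{-1}(g_iy)$ are pairwise disjoint continua, and their diameters tend to zero by (D3).
\end{proof}

\section{Remarks and an example}

We close by recording which hypotheses on the group were used.

\begin{rem}\label{general}
The proofs apply unchanged to an action of any infinite group $\Gamma$ on $X$ such that:
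\begin{itemize}
\item[(a)] $\Gamma$ is finitely generated;
\item[(b)] no finite index subgroup of $\Gamma$ has a nontrivial homomorphism to ${\rm Homeo}_+(\mathbb R)$;
\item[(c)] the action has a finite orbit.
\end{itemize}
For finite index subgroups of $SL_n(\mathbb Z)$, $n\geq3$, property (b) follows from \cite{Wi}, so \cite{DH} is not needed in that case.

Both theorems also hold for irreducible lattices in connected semisimple Lie groups with finite center and real rank at least two; for the first theorem this is remarked in \cite{SX1}. Here (a) is classical, and (b) is \cite[Theorem 1.3]{DH}. For (c), divide out the center and the compact factors, which changes $\Gamma$ by a finite kernel as in the footnote to Theorem \ref{DM}, and apply \cite[Theorems 1.1 and 1.4]{DM}.
\end{rem}

Finite generation entered only in the last sentence of the proof of Proposition \ref{key}. The usual coset tree (\cite[I.6.1]{Se}) shows that it cannot be omitted.

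\begin{exa}
Let $G=\bigoplus_{i\geq1}\mathbb Z/2\mathbb Z$, and for $n\geq0$ let $G_n$ be the sum of the first $n$ summands. Join each coset $g+G_n$ to $g+G_{n+1}$ by an edge. The result is a one-ended tree with all degrees at most three, and adding the end $z$ gives a dendrite on which $G$ acts. Property (b) holds because $G$ is a torsion group, and (c) holds because $G$ fixes $z$. But every $G_n$ has infinite index, so $z$ is the only point with finite orbit.
\end{exa}

\end{document}
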